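\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}
\title[An elementary proof of the refinements of Franks' theorem]{An elementary proof of the refinements of Franks' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E30, 37E45}

\begin{abstract}
Liu, Wang and Yan proved that if a homeomorphism of the closed or open annulus is isotopic to the identity, preserves a finite area and has a periodic point of period prime to $n_0$, then it has infinitely many such points. We deduce this theorem, and with it Franks' theorem, from the lemma on closed chains of free disks and textbook facts. The proof uses neither transverse foliations nor Handel's fixed point theorem. We also give a short proof of the version for reversible maps.
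\end{abstract}

\maketitle

\section{Introduction}

The study of periodic orbits of annulus maps goes back to Poincar\'e's work on the three body problem. By the Poincar\'e-Birkhoff theorem \cite{Birkhoff13}, an area preserving map that twists the annulus has infinitely many periodic orbits. Franks \cite{Franks92,Franks96} discovered that a single periodic point can take the place of the twist.

\begin{theorem*}[Franks]
An area preserving annulus homeomorphism in the isotopy class of the identity has either no periodic point or infinitely many.
\end{theorem*}

Franks' proof rests on Handel's fixed point theorem \cite{Handel99}. Le Calvez \cite{Lecalvez06a} obtained stronger results from his equivariant foliated version of Brouwer's translation theorem \cite{Lecalvez05}. For smooth maps there is also a proof by Floer homology \cite{CKRTZ}. In this article we prove the refinements of Franks' theorem due to Liu, Wang and Yan \cite{LWY} without any of these tools.

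\subsection{Periodic orbits for annulus homeomorphisms}
Let $\mathbb{A}$ be $\R/\Z\times(0,1)$ or $\R/\Z\times[0,1]$. By a \emph{finite area} we mean a finite Borel measure of full support; atoms do no harm. Write $\mathrm{Per}_k(f)$ for the set of points of least period $k$ under $f$. The main theorem of \cite{LWY} is the following.

\begin{theorem}\label{thm:main}
Suppose that a homeomorphism $f$ of $\mathbb{A}$ is isotopic to the identity and preserves a finite area. Let $k$ and $n_0$ be coprime positive integers. If $f^k$ has a fixed point, then the set
\[\bigcup_{(k',n_0)=1}\mathrm{Per}_{k'}(f)\]
is infinite. In particular, one point of odd period forces infinitely many.
\end{theorem}

Let $R(x,y)=(-x,y)$ be the reflection of $\mathbb{A}$. The map $f$ is \emph{reversible} if $fR=Rf^{-1}$, and a periodic point is \emph{symmetric} if its orbit is invariant under $R$. The second refinement in \cite{LWY} extends a theorem of Kang \cite{Kang}, who treated $n_0=2$.

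\begin{theorem}\label{thm:rev}
If, in Theorem \ref{thm:main}, the map $f$ is also reversible, then infinitely many points of that set are symmetric.
\end{theorem}

We derive Theorem \ref{thm:main} from a statement on the sphere.

\begin{theorem}\label{thm:sphere}
Let $g$ be an orientation preserving homeomorphism of $S^2$ that preserves a finite area. If $3\le\sharp\Fix(g)<\infty$, then $\mathrm{Per}_q(g)\ne\emptyset$ for all sufficiently large $q$.
\end{theorem}

\begin{remark}
This statement is also known; see \cite{LWY2}, where the periodic orbits are counted. Our contribution is the proof.
\end{remark}

\subsection{The method and earlier work}
The arguments in \cite{LWY,LWY2} quote three substantial theorems: the existence of maximal isotopies \cite{BCLR}, the existence of transverse foliations \cite{Lecalvez05}, and the Franks-Le Calvez form of the Poincar\'e-Birkhoff theorem. We quote none of them. Our only input from surface dynamics for Theorem \ref{thm:main} is Franks' lemma on free disks, which follows in a few lines from Brouwer's lemma that a periodic point in the plane forces a fixed point. The rest is basic hyperbolic geometry, two standard facts on isotopies, and the theorems of Poincar\'e and Birkhoff from ergodic theory.

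The idea is to follow the returns of orbits to one disk in a punctured sphere, chosen so that its lift just touches its own image. The future and the past of this disk are then disjoint \emph{connected} sets. A geodesic spanning a gap in the limit set of the future does the work that a leaf of the foliation does in \cite{LWY}.

The closest earlier argument is one that Franks attributes to Bestvina and Handel; see \cite[Th\'eor\`eme 0.2]{Lecalvez06b}. It shows that a null-homologous periodic orbit on a punctured sphere forces a contractible fixed point, by feeding a closed geodesic and its winding numbers into Handel's theorem. Proposition \ref{prop:key} is an analogue for returns to our disk. We borrow the geodesic and the winding numbers, and replace Handel's theorem by a direct argument.

Several other ideas are borrowed. The use of homology classes on the sphere punctured at fixed points comes from \cite{Franks92,Franks96}, and Lemma \ref{lem:sign} is the argument of \cite{Franks88}. Enlarging a disk until it touches its image is the classical way to produce translation arcs. Connected futures and pasts appear in the brick decompositions of Sauzet and Le Calvez (see \cite{Lecalvez06b}), and crossings produce new orbits in the forcing theory of \cite{LT,GM}. The ergodic step is modelled on Le Calvez's argument, as used in \cite{LWY}. For Theorem \ref{thm:rev} we keep Kang's fixed point criterion and the choice of annulus made in \cite{LWY}, and replace rotation numbers by a comparison of areas.

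\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:key} constructs the disk and studies its returns. Theorems \ref{thm:sphere} and \ref{thm:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:rev} in Section \ref{sec:rev}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free sets and their returns}
A set $D$ is \emph{free} for a map $h$ if $h(D)\cap D=\emptyset$. We use Franks' lemma \cite{Franks88} in the form given in \cite[Propositions 1.3 and 1.4(i)]{Lecalvez06b}.

\begin{lemma*}[Franks]
Let $h$ be an orientation preserving homeomorphism of the plane without fixed points. There is no family $(D_i)_{i\in\Z/r\Z}$ of pairwise disjoint, free, path connected sets such that, for each $i$, some $h^n(D_i)$ with $n\ge1$ meets $D_{i+1}$.
\end{lemma*}

Suppose that such a map $h$ commutes with a group $\Gamma$ of deck transformations. Let $D$ be a free path connected set whose translates $\gamma D$, $\gamma\in\Gamma$, are pairwise disjoint. Call $\gamma\in\Gamma$ a \emph{return} of $D$ if $h^n(D)$ meets $\gamma D$ for some $n\geq1$. Then
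\begin{equation}\label{eq:franks}
\text{no nonempty product of returns of $D$ equals $1$.}
\end{equation}
Indeed, if $\gamma_1\cdots\gamma_r=1$, the sets $D,\gamma_1D,\gamma_1\gamma_2D,\dots$ form a closed chain, and a shortest closed subchain contradicts the lemma.

For an open annulus, $T$ denotes a generator of the deck group of the universal cover.

\begin{lemma}\label{lem:sign}
Let $F$ be a lift of a homeomorphism of the open annulus that preserves the orientation, the ends and a finite area. Assume that $F$ has no fixed point. Consider all open disks $V$ in the annulus whose lifts are free for $F$, and all returns $T^j$ of these lifts. Then the exponents $j$ are all positive or all negative.
\end{lemma}

\begin{proof}
Each such disk has a return, by Poincar\'e recurrence. By \eqref{eq:franks}, the exponents of its returns are nonzero and of one sign. A smaller disk has the same sign, so two overlapping disks have the same sign. These disks cover the annulus, which is connected.
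\end{proof}

\subsection{A lift without fixed points}\label{subsec:lift}
Let $g$ be an orientation preserving homeomorphism of $S^2$ with $3\le\sharp\Fix(g)<\infty$. It is isotopic to the identity relative to any three of its fixed points \cite[Proposition 2.3]{FM}. Choose a largest set $X\subset\Fix(g)$ for which there is an isotopy $I$ from the identity to $g$ fixing $X$ pointwise. Then $\sharp X\geq3$. Put $M=S^2\setminus X$.

No fixed point $x\in M$ of $g$ has a contractible trajectory in $M$ under $I$. Indeed, evaluation at $x$ is a fibration from the group of homeomorphisms fixing $X$ pointwise onto $M$ \cite[Section 4.2]{FM}. Lifting a contraction of the trajectory would give an isotopy that fixes $x$ as well.

View $M$ as the double of an ideal hyperbolic polygon with $\sharp X$ vertices. Thus $M=\HH/\Gamma$, the points of $X$ are cusps, and the interior $\Delta\subset\HH$ of the polygon projects injectively to $M$. Lift $I$ to an isotopy of $\HH$ starting at the identity, and let $h$ be its endpoint. Then $h$ preserves the orientation, commutes with $\Gamma$ and has no fixed point.

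\subsection{From the annulus to the sphere}\label{subsec:sphere}
Let $f$ be as in Theorem \ref{thm:main} and let $f^k(z)=z$. If $\mathbb{A}$ is closed, we may assume by symmetry that $z\in\R/\Z\times[0,1)$. Extend the restriction of $f$ to this set to the open annulus $\R/\Z\times(-1,1)$, so that it commutes with $(x,y)\mapsto(x,-y)$, and add to the area its mirror image. The folding map $(x,y)\mapsto(x,|y|)$ is at most two-to-one, preserves least periods and commutes with $R$. The extension is reversible if $f$ is. So it suffices to treat maps of the open annulus that preserve the orientation and the ends.

Adding the two ends, we regard $f$ as a homeomorphism of $S^2$. Then $g=f^k$ preserves the orientation and a finite area, and fixes $z$ and both ends. A point of $\mathrm{Per}_q(g)$ has a least period under $f$ that divides $kq$. It is therefore enough to find infinitely many periodic points of $g$ with least period prime to $n_0$.

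\section{A disk whose returns cannot cancel in homology}\label{sec:key}

We keep the notation of Section \ref{subsec:lift}. No invariant measure is needed in this section.

\begin{lemma}\label{lem:disk}
There is a path connected set $D\subset\Delta$, containing an open disk $U$, such that $D$ is free for $h$ and $D\cup h(D)$ is path connected.
\end{lemma}

\begin{proof}
First, $h(\Delta)$ meets $\Delta$. Otherwise $h(\Delta)$ lies in a half-plane cut off by a side of $\Delta$. Take a vertex $v$ that is not an end of this side, and a small horoball at $v$ that misses the half-plane and covers a cusp neighborhood. Since $I$ fixes $X$, the lifted trajectory of a point of $\Delta$ far enough out in this cusp stays in the horoball. This is a contradiction.

Choose $x\in\Delta$ with $h(x)\in\Delta$, and identify $\Delta$ with $\R^2$. Let $B$ be the smallest closed round disk centered at $x$ that meets its image. Its radius is positive and its interior $U$ is free, so $h(U)\cap B=U\cap h(B)=\emptyset$. Take $z\in B$ with $h(z)\in B$. Then $z$ and $h(z)$ are distinct points of $\partial B$, and $D=U\cup\{z\}$ has the required properties.
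\end{proof}

The translates of $D$ are pairwise disjoint because $D\subset\Delta$. Let $P\subset\Gamma$ be the set of nonempty products of returns of $D$. By \eqref{eq:franks}, $1\notin P$. We now strengthen this, using the homomorphism $\Gamma\cong\pi_1(M)\to H_1(M;\Z)$.

\begin{proposition}\label{prop:key}
No element of $P$ is null-homologous in $M$.
\end{proposition}

\begin{proof}
Suppose that $c\in P$ is null-homologous. A non-contractible simple loop in $M$ has points of $X$ on both sides, so none of its nonzero powers is null-homologous. As $c\ne1$, it follows that $c$ is hyperbolic and that its axis $A$ does not cover a simple geodesic. So $\delta A$ crosses $A$ for some $\delta\in\Gamma$. Orient $A$ from the repelling fixed point $c^-$ to the attracting fixed point $c^+$. Applying $\delta^{-1}$ to the pair $(A,\delta A)$, we see that $\delta A$ and $\delta^{-1}A$ cross $A$ in opposite directions.

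\smallskip\noindent\emph{Step 1: the future and the past.}
The sets $D^+=\bigcup_{n\ge0}h^n(D)$ and $D^-=\bigcup_{n\ge1}h^{-n}(D)$ are path connected by Lemma \ref{lem:disk}. An element $\gamma$ is a return exactly when $D^+$ meets $\gamma D^-$. In that case $D^+$ also meets $\gamma D^+$, and $D^-$ meets $\gamma^{-1}D^-$. Hence
\[W^+=\bigcup_{\gamma\in P\cup\{1\}}\gamma D^+\qquad\text{and}\qquad W^-=\bigcup_{\gamma\in P\cup\{1\}}\gamma^{-1}D^-\]
are path connected. For $\gamma\in P$ we have $\gamma W^+\subset W^+$ and $\gamma^{-1}W^-\subset W^-$. Moreover, for $\gamma\in\Gamma$,
\begin{equation}\label{eq:meet}
W^+\cap\gamma W^-\neq\emptyset\quad\Longrightarrow\quad\gamma\in P,
\end{equation}
because $\alpha^{-1}\gamma\beta^{-1}$ is a return if $\alpha D^+$ meets $\gamma\beta^{-1}D^-$. In particular $W^+\cap W^-=\emptyset$.

Join a point of $W^+$ to its image under $c$ by a path in $W^+$. The translates of this path by the powers of $c$ form a curve $\ell^+$ from $c^-$ to $c^+$. Its forward half lies in $W^+$, and the whole curve lies in the increasing union $\bigcup_{n\geq 0}c^{-n}W^+$. In the same way we get a curve $\ell^-$ from $c^-$ to $c^+$, contained in the increasing union $\bigcup_{n\ge0}c^nW^-$, whose backward half lies in $W^-$.

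\smallskip\noindent\emph{Step 2: points at infinity.}
Let $K^\pm\subset\partial\HH$ be the set of limits of those paths $[0,\infty)\to W^\pm$ that converge to a point of $\partial\HH$. Then $c^\pm\in K^\pm$, and for $\gamma\in P$ we have $\gamma K^+\subset K^+$ and $\gamma^{-1}K^-\subset K^-$. Any two points of $K^\pm$ are the ends of a curve in $W^\pm$. Two curves in $\HH$ must meet if their four ends are distinct and alternate on $\partial\HH$. This gives three facts.

\begin{itemize}
\item[(a)] \emph{Two points of $K^+$ never alternate with two points of $K^-$.} This holds because $W^+\cap W^-=\emptyset$.

\item[(b)] \emph{If $\gamma\in\Gamma$ and $K^+$ has points strictly on both sides of $\gamma A$, then $\gamma c^+\in K^+$.} Indeed, $\gamma\ell^-$ meets $W^+$. By \eqref{eq:meet}, $\gamma c^n\in P$ for some $n$, and so $\gamma c^+=\gamma c^nc^+\in K^+$.

\item[(c)] \emph{Each of $K^+$ and $K^-$ has points strictly on both sides of $A$.} Indeed, $\ell^+$ meets $\delta\ell^-$ and $\delta^{-1}\ell^-$. By \eqref{eq:meet}, $c^n\delta^{\pm1}c^n\in P$ for large $n$. So $K^+$ contains the two points $c^n\delta^{\pm1}c^+$, and $K^-$ contains the two points $c^{-n}\delta^{\pm1}c^-$. Each pair is separated by $A$, since $\delta A$ and $\delta^{-1}A$ cross $A$ in opposite directions and $c$ preserves each side of $A$.
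\end{itemize}

\smallskip\noindent\emph{Step 3: a geodesic that is crossed in one direction only.}
Take two points of $K^-$ on opposite sides of $A$. Since $c^+\in K^+$, the open arc between them that contains $c^-$ misses $K^+$, by (a). So $c^-$ belongs to a component $J$ of $\partial\HH\setminus\overline{K^+}$. By (c), the ends of $J$ lie strictly on opposite sides of $A$. The geodesic $\lambda$ joining them therefore crosses $A$.

If a translate $\gamma A$ crosses $\lambda$, then $\overline{K^+}$, and hence $K^+$, has points strictly on both sides of $\gamma A$. By (b), $\gamma c^+\notin J$. Thus all translates of $A$ that cross $\lambda$ do so in the same direction, away from $J$. In particular $\lambda$ is not itself a translate of $A$, since those are crossed in both directions.

\smallskip\noindent\emph{Step 4: winding numbers.}
Let $C\subset M$ be the closed geodesic representing $c$. Let $w:S^2\setminus C\to\Z$ be its winding number function, normalized to vanish at one point of $X$. It takes finitely many values, and it vanishes on all of $X$ because $c$ is null-homologous in $M$.

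Follow the projection of $\lambda$ to $M$. By Step 3 it crosses $C$ at least once, and at each crossing $w$ jumps in the same direction. So there are finitely many crossings, and the two tails lie in components of $S^2\setminus C$ with different values of $w$. On one of these components, say $\Omega$, we have $w\ne0$, so $\Omega$ contains no point of $X$. As $C$ is connected, $\Omega$ is a disk. It is thus a geodesic polygon with finitely many sides and no cusp, and its lifts to $\HH$ are bounded. But one of these lifts contains a ray of $\lambda$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Take $X$, $M$ and $U$ as above, and identify $U$ with its projection to $M$. Suppose that $x$ and $g^m(x)$ lie in $U$, with $m\geq1$. Let $[x,m]\in H_1(M;\Z)$ be the class of the trajectory from $x$ to $g^m(x)$ under $I$, closed up by a path in $U$. It is the homology class of a return of $D$, and it is locally constant in $x$.

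The set $\Sigma$ of all these classes is nonempty by Poincar\'e recurrence. By Proposition \ref{prop:key}, no nonempty sum of elements of $\Sigma$ is zero. As $\Sigma$ consists of lattice points, $0$ is not in its convex hull in $H_1(M;\R)$. Separating $0$ from this hull inside the span of $\Sigma$, we obtain a linear form $\varphi$ on $H_1(M;\R)$ that is nonnegative on $\Sigma$ and positive somewhere on $\Sigma$.

Put $\psi(x)=\varphi[x,\tau]$ if $x\in U$ first returns to $U$ at time $\tau$, and $\psi=0$ at all other points. Then $\psi\ge0$ is measurable, and
\[\varphi[x,m]=\sum_{i=0}^{m-1}\psi(g^i(x))\qquad\text{whenever } x,\,g^m(x)\in U.\]
For some $m$ this sum is positive on a nonempty open set, so $\{\psi>0\}$ has positive area. By Birkhoff's ergodic theorem, the averages of $\min(\psi,1)$ have a positive limit at almost every point of $\{\psi>0\}$. Also, almost every point is recurrent for every positive power of $g$. Fix a point $x\in U$ with both properties. There is $\varepsilon>0$ such that
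\begin{equation}\label{eq:growth}
\varphi[x,m]\ge\varepsilon m\qquad\text{for all large $m$ with } g^m(x)\in U.
\end{equation}

Fix $a\in X$. For $b\in X\setminus\{a\}$, let $w_b:H_1(M;\Z)\to H_1(S^2\setminus\{a,b\};\Z)\cong\Z$ be induced by inclusion. These forms are a basis of $H^1(M;\R)$, so $|\varphi|\le N\max_b|w_b|$ for some constant $N$. We show that $\mathrm{Per}_q(g)=\emptyset$ implies $q\le N/\varepsilon$.

Suppose that $\mathrm{Per}_q(g)=\emptyset$. Given $b$, let $G$ be the lift of $g$ determined by $I$ on the universal cover of the annulus $S^2\setminus\{a,b\}$. The maps $T^{-1}G^q$ and $TG^q$ have no fixed point. Indeed, such a point $\widetilde y$ would project to a point of least period $d$ dividing $q$. Then $G^d(\widetilde y)=T^i(\widetilde y)$ with $iq/d=\pm1$, and so $d=q$.

Now $G$ fixes the lifts of a third point of $X$. So, in Lemma \ref{lem:sign}, the exponents are negative for $T^{-1}G^q$ and positive for $TG^q$. Choose an open disk $V$ with $x\in V\subset U$, so small that its lifts are free for both maps and for every $b$. If $g^{qn}(x)\in V$ with $n\geq1$, the corresponding returns have exponents $w_b[x,qn]-n$ and $w_b[x,qn]+n$. Hence
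\[|w_b[x,qn]|<n\qquad\text{for every } b.\]
There are arbitrarily large such $n$. By \eqref{eq:growth} we get $\varepsilon qn\le Nn$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=f^k$ act on $S^2$ as in Section \ref{subsec:sphere}. If $\Fix(g)$ is infinite, we are done. Otherwise Theorem \ref{thm:sphere} gives a point of $\mathrm{Per}_q(g)$ for each of the infinitely many large integers $q$ prime to $n_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rev}}\label{sec:rev}

This section uses only Section \ref{subsec:sphere} and the classical theorem that an orientation reversing involution of the plane is conjugate to a linear reflection (see \cite{CK}).

\begin{proof}[Proof of Theorem \ref{thm:rev}]
Let $g=f^k$ act on $S^2$ as in Section \ref{subsec:sphere}. The map $R$ extends to a reflection in a circle $E$ through the two ends, and $gR=Rg^{-1}$. Periodic points on $E$ are symmetric, so we may assume that $E\cap\Fix(g)$ is finite. It suffices to show that $E$ meets $\mathrm{Per}_q(g)$ for all large $q$.

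Choose distinct points $a,b\in E\cap\Fix(g)$ that bound an open arc $Y\subset E$ without fixed points. Identify the universal cover of $S^2\setminus\{a,b\}$ with $\R^2$ so that $T(x,y)=(x+1,y)$, the reflection $R$ lifts to $\widetilde R(x,y)=(-x,y)$, and the line $L=\{x=0\}$ projects onto $Y$. Since $g$ has a third fixed point, some lift $G$ of $g$ has a fixed point, and hence one in each strip $\{i\le x<i+1\}$, $i\in\Z$.

We first recall Kang's criterion \cite{Kang}: \emph{if $F=T^jG^q$ and $F(L)$ meets $L$, then $F$ fixes a point of $L$.} The map $\sigma=F\widetilde R$ lifts the involution $g^qR$, so $\sigma^2=T^l$ for some $l$. As $\sigma$ commutes with $\sigma^2$ and conjugates $T$ to $T^{-1}$, we have $l=0$. Thus $\sigma$ is conjugate to a reflection. If $z$ and $F(z)=\sigma(z)$ lie on $L$, the segment between them contains a fixed point of $\sigma$, and this point is fixed by $F$.

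By the choice of $Y$, it follows that $G(L)\cap L=\emptyset$. After replacing $x$ by $-x$ if necessary, $G(L)$ lies to the right of $L$. Since $G$ commutes with $T$, it maps the right side of $L$ to the right side of $G(L)$. So the open strips between $G^i(L)$ and $G^{i+1}(L)$ are pairwise disjoint, and they all have the same positive area for the lifted measure.

For $q\geq1$, the line $G^q(L)$ cannot lie entirely to the right of $T(L)$, because $G$ has a fixed point in $\{0\le x<1\}$. For large $q$ it cannot lie entirely to the left of $T(L)$, because the region between $L$ and $T(L)$ has finite area and would contain $q$ of the strips. So $G^q(L)$ meets $T(L)$ for all large $q$. By the criterion, $T^{-1}G^q$ fixes a point of $L$. This point projects to $Y\subset E$, and its least period is $q$, as in Section \ref{sec:main}.
\end{proof}

\end{document}
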